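# Classification of local bosonizations and locality of the Γ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify local bosonization maps up to circuits of bounded depth. On any graph of bounded degree, every such map is an ordinary $\mathbb Z_2$ gauge theory in which the encoded fermions are accompanied by a frozen fermionic state. The phase of this state is a complete invariant. For the Γ model we obtain an equivalence with the undeformed gauge theory which is local for all operators, and we determine its optimal range up to a constant factor. We then decide in every dimension, without assuming translation invariance, whether exact Pauli bosonization of $\mathbb Z^d$ is unique up to Clifford circuits. It is unique for $d=3$ and for even $d$. For $d=1$ and odd $d\ge5$ there are exactly two classes. In two dimensions uniqueness holds without the Pauli assumption.

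## 1 Introduction

Lattice fermions can be described by spins in any dimension, provided that the spins obey constraints. Many such descriptions are known [2–8], and the entanglement of their constrained states is unavoidable [10]. In all of them the constraints resemble the flatness condition for a $\mathbb Z_2$ gauge field. One would like to know whether they are different constructions or a single construction written in different variables.

Bochniak and Ruba [1] studied this question for the Γ model of Wosiek and Szczerba [2, 3]. They proved that its Hilbert space contains one half of the Fock space for every gauge orbit, and identified it with a gauge theory obeying a deformed Gauss' law. This identification is non-local for electric operators and for the Γ matrices themselves. They also showed that the Gauss' operators can be made local if the sum $\zeta$ of all edges is a boundary, and dualized a subalgebra of the model to that of [6]. Later Chen and Xu [9] argued that in two dimensions all locality-preserving Pauli mappings arise from the one in [6] by Clifford circuits and a re-pairing of Majorana modes. We know of no such classification in higher dimensions, on general graphs, or beyond Pauli operators.

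We first extend the gauge-theoretic interpretation from the Γ model to all local bosonizations (Theorem 1). A circuit of bounded depth turns any of them into an ordinary gauge theory containing a fixed *spectator* state of fermions. Two bosonizations are equivalent exactly when their spectators are, and every spectator occurs.

The spectator of the Γ model is a network of Kitaev chains along $\zeta$. Let $\rho$ be the least number such that $\zeta$ is a sum of cycles of diameter at most $\rho$. We construct an isomorphism of the full operator algebra with that of the ordinary gauge theory which moves operators by at most $2\rho+1$. We also show that no equivalence achieves less than $\rho/2-3$, even on constrained states and with ancillas (Theorem 2).

Finally we address uniqueness on $\mathbb Z^d$ for *exact* bosonizations, meaning those whose spectator has no topological order. For Pauli mappings and Clifford circuits we give the complete answer (Theorem 3). Uniqueness holds in dimensions two, three and four, and fails in dimension five. In dimension two we remove the Pauli assumption (Theorem 4), using a recent theorem of Kwan, Long and Haah [14].

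Several ingredients have precedents. Transporting a circuit through bosonization gate by gate is used in [15, 17]. Our notion of exactness is based on the locally flippable separators of [11]. The algebraic method is the dimensional descent of Novikov and Ranicki [18], which Haah [12] and Yang [13] applied to Clifford automata on qudits. Its version for symmetric forms over Laurent rings goes back to Milgram and Ranicki [19], and our use of generating forms follows Barge and Lannes [20]. We give a direct proof of the descent, because we need a statement about circuits acting on Majorana modes.

Sections 2 and 3 fix the definitions. Section 4 treats general bosonizations, section 5 the Γ model, and section 6 uniqueness. Section 7 lists what remains open. Two appendices contain the classification of Majorana stabilizer states used in section 6.

## 2 Geometric setup

Let $(V,E)$ be a connected graph without self-loops, finite or infinite, with degrees at most $\Delta$. Multiple edges are allowed. Each edge is oriented from $e_-$ to $e_+$. Chains have coefficients in $\mathbb Z_2$, may be infinite, and are identified with cochains by the standard pairing $(\cdot,\cdot)$. Thus $\partial e=e_-+e_+$ and $\delta v=\sum_{e\ni v}e$. A *loop* is a closed path. Diameters are measured in the whole graph.

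A *fermionic system* has a finite-dimensional $\mathbb Z_2$-graded Hilbert space at each vertex. It is a *spin system* if all gradings are trivial. States are pure and even. A *gate* is a local even unitary. A *layer* is a product of gates on disjoint sets of uniformly bounded diameter, and a *circuit* is a finite product of layers.

Two states are *equivalent* if they are related by a circuit after adding ancillas in a product of even vectors and identifying the on-site spaces. Each vertex receives finitely many ancillas, with no uniform bound. Statements about finite graphs are quantitative: "bounded" means bounded in terms of $\Delta$ and the ranges and depths in the hypotheses. A unitary has *spread* $R$ if it takes operators at any vertex to operators within distance $R$. Its inverse then has the same spread.

A family of commuting gates of bounded diameter is a circuit of bounded depth. To see this, assign each gate to a vertex of its support, multiply gates assigned to the same vertex, and colour the vertices so that equal colours are far apart.

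On an infinite graph we write a state as its cyclic vector. Identities involving circuits will be checked for finite truncations. This suffices because a local expectation value involves only finitely many gates.

## 3 Fermions and their bosonizations

### 3.1 Generators and relations

Let $\mathcal A$ be the algebra of one fermionic mode per vertex, with Majorana operators $X(v),Y(v)$. Its even part is generated by $\gamma(v)=iX(v)Y(v)$ and $\mathfrak s(e)=X(e_-)X(e_+)$. These unitaries satisfy

$$
\begin{gathered}
\gamma(v)^2=1,\qquad \mathfrak s(e)^2=-1,\qquad \gamma(v)\gamma(v')=\gamma(v')\gamma(v),\\
\gamma(v)\mathfrak s(e)=(-1)^{(\partial e,v)}\mathfrak s(e)\gamma(v),\qquad
\mathfrak s(e)\mathfrak s(e')=(-1)^{(\partial e,\partial e')}\mathfrak s(e')\mathfrak s(e).
\end{gathered}\tag{3.1}
$$

The only further relations are $\mathfrak s(\ell)=1$, where $\mathfrak s(\ell)$ is the product along a loop, with a minus sign for each reversed edge [1, section 3]. In particular (3.1) is a complete set of relations on a tree. On a finite graph the even algebra acts irreducibly on each half $\mathcal F_\alpha$ of the Fock space, $\alpha\in\mathbb Z_2$. The generators are real matrices in the occupation basis $|\epsilon\rangle$.

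A *bosonization* is a state $\omega$ of $\mathcal A\otimes\mathcal B$, where $\mathcal B$ is the algebra of a spin system, with the following property. For each generator $g$ there is a unitary $\hat g\in\mathcal B$, supported within a bounded distance of $g$, such that

$$(g\otimes\hat g)\,\omega=\omega.\tag{3.2}$$

On a finite graph this is the usual notion of a local encoding. Indeed, write $\omega=\sum_\epsilon|\epsilon\rangle\otimes J|\epsilon\rangle$, where $J$ is defined on one $\mathcal F_\alpha$. Then (3.2) reads $\hat gJ=Jg$, and Schur's lemma shows that $J$ is a multiple of an isometry. Nothing is assumed about the $\hat g$ outside the image of $J$.

Two bosonizations are *spin-equivalent* if they are equivalent using only spin ancillas and gates which do not act on $\mathcal A$. On a finite graph this says that a circuit of spins carries $J$ to $J'$, up to product ancillas. A bosonization is *Pauli* if its spins are qubits and the $\hat g$ are Pauli operators.

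### 3.2 Standard bosonization

Fix a proper edge colouring with at most $2\Delta-1$ colours and order the edges by colour. Let $\mathfrak s(c)$ be the ordered product of $\mathfrak s(e)$ over a 1-chain $c$. Reordering by (3.1) defines signs through

$$\mathfrak s(e)\mathfrak s(c)=\lambda\,\mathfrak s(c+e),\qquad \mathfrak s(c)\mathfrak s(e)=\lambda'\,\mathfrak s(c+e).$$

Attach a qubit to each edge, stored at $e_-$, and put

$$S_0(e)|c\rangle=\lambda|c+e\rangle,\qquad S_1(e)|c\rangle=\lambda'|c+e\rangle,\qquad W(e)|c\rangle=(-1)^{(c,e)}|c\rangle .$$

These are Pauli operators supported on the edges meeting $e$. We extend $W$ multiplicatively to cochains. The operators $S_0(e)$ and $W(\delta v)$ satisfy (3.1).

The algebra of the edge qubits is the gauge-invariant algebra of the *ordinary gauge theory*. In it $S_0(e)$ is the dressed kinetic operator, $W(e)$ is the electric operator, and the Gauss' law is $\gamma(v)=W(\delta v)$.

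The unitary $\mathsf C=\sum_c\mathfrak s(c)\otimes|c\rangle\langle c|$ is a Clifford circuit with one layer per colour. With $\sigma_i$ denoting Pauli matrices, it obeys

$$\mathsf C\sigma_1(e)\mathsf C^{-1}=\mathfrak s(e)\otimes S_0(e),\qquad \mathsf C\gamma(v)\mathsf C^{-1}=\gamma(v)\otimes W(\delta v).\tag{3.3}$$

Applying $\mathsf C$ to the vacuum, with all $\sigma_1(e)=1$, therefore gives a bosonization. We call it *standard*. It is the construction of [4, 6] and [1, section 6]. On a finite graph its version with $\alpha=1$ is obtained by starting with one particle at a fixed vertex $v_0$, which changes the sign of $\hat\gamma(v_0)$.

### 3.3 Dimer states

Call a state *elementary* if it is equivalent to the vacuum or to the state with one particle at $v_0$. Every occupation state $|\epsilon\rangle$ is elementary, since we may apply $\mathfrak s(c)$ with $\partial c=\epsilon$ or $\partial c=\epsilon+v_0$. On an infinite graph the first equation always has a solution, so elementary states are equivalent to the vacuum.

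A product of homogeneous vectors, each living on its own modes in a region of bounded diameter, is also elementary. Commuting gates move each factor to a single vertex and turn it into an occupation state.

A *dimer* is a pair of Majorana operators with a fixed value $i\mu\mu'=\pm1$. Suppose that each edge carries $m_e$ dimers joining its ends and that $\tau=\sum m_e e$ is a cycle.

**Lemma 3.1.** *If $\tau$ is a locally finite sum of cycles of bounded diameter, this dimer state is elementary.*

*Proof.* For each of the small cycles take new modes, with one dimer on each of its edges. Their product $P$ is elementary by the preceding remark. The given state together with $P$ has an even number of dimers on every edge, so it is a product of two-site states and is elementary too. A second copy of $P$ cancels the first, since $P\otimes P$ is equivalent to the vacuum. ∎

## 4 Gauge theoretic form of a general bosonization

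Given any state $\omega$ of $\mathcal A\otimes\mathcal B$, add a qubit with $\sigma_3(v)=1$ at each vertex and a qubit with $\sigma_1(e)=1$ on each edge. Copy the occupation numbers to the vertex qubits, and then apply $\mathsf C$. This defines an isometry $\Phi$, acting trivially on $\mathcal B$. On a finite graph

$$\Phi|\eta\rangle=2^{-|E|/2}\sum_c\mathfrak s(c)|\eta\rangle\otimes|c\rangle\otimes|\eta\rangle .\tag{4.1}$$

Introduce two families of operators on the added qubits:

$$
\begin{aligned}
\hat{\mathfrak s}_0(e)&=S_0(e),&\hat\gamma_0(v)&=W(\delta v)\sigma_3(v),\\
\check{\mathfrak s}(e)&=S_1(e)^{-1}\sigma_1(e_-)\sigma_1(e_+),&\check\gamma(v)&=\sigma_3(v).
\end{aligned}
$$

Each family satisfies (3.1), and the two commute with each other. Substituting $c\mapsto c+e$ in (4.1) for the kinetic operators, and reading off the signs for the parities, we find

$$(g\otimes\hat g_0)\,\Phi=\Phi,\qquad \Phi\,g=\check g\,\Phi .\tag{4.2}$$

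The first identity says that $\Phi\omega$ is a bosonization. The two families have the same loop operators, and $\hat\gamma_0(v)\check\gamma(v)=W(\delta v)$. They therefore describe two species of fermions in one ordinary gauge theory. The first species is the encoded one. By the second identity, the other species together with $\mathcal B$ is frozen in the state $\omega$. This is the spectator.

**Theorem 1.** *On every connected graph of bounded degree:*

*(a) Every bosonization $\omega$ is spin-equivalent to $\Phi\omega$.*

*(b) Two bosonizations are spin-equivalent if and only if they are equivalent as fermionic states.*

*(c) Every fermionic state is equivalent to a bosonization.*

*For Pauli bosonizations and stabilizer states the same holds with Clifford circuits. On $\mathbb Z^d$, periodic data give periodic circuits.*

*Proof.* (a) Each gate of $\Phi$ has the form $P+(1-P)g$, where $g$ is a generator and $P$ is a projection on an added qubit. For the copying gates $P=(1+\sigma_1(v))/2$, and for the others $P=(1+W(e))/2$. All these projections commute. By (3.2),

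$$g_n\cdots g_1\,\omega=\hat g_1^{-1}\cdots\hat g_n^{-1}\,\omega .$$

Thus on $\omega$ the circuit acts in the same way as the gates $P+(1-P)\hat g^{-1}$ applied in the opposite order. These gates are local and act only on spins. The order within each original layer can be chosen freely, so they can be sorted into a bounded number of layers.

(c) Let $\mathcal K_v$ be a graded space and $\mathcal K_v^b$ the same space with trivial grading. Flipping a mode whenever the vector in $\mathcal K_v$ is odd defines an even isomorphism

$$\mathbb C^{1|1}\otimes\mathcal K_v\longrightarrow\mathbb C^{1|1}\otimes\mathcal K_v^b .\tag{4.3}$$

After adding an empty mode per vertex, any state thus becomes a state $\omega$ of some $\mathcal A\otimes\mathcal B$. It is equivalent to the bosonization $\Phi\omega$.

(b) Only the "if" part needs proof. The map (4.3) is the identity on the even part of $\mathcal K_v$, so it converts fermionic ancillas into spin ancillas. We may therefore assume that $\omega'=U\omega$ for a circuit $U$ on $\mathcal A\otimes\mathcal B$.

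Let $u$ be one of its gates, and choose a tree of bounded diameter containing its support. On this tree (3.1) is a complete set of relations. Hence $g\mapsto\check g$, together with the identity on $\mathcal B$, defines a $*$-homomorphism. It takes $u$ to a local unitary $\check u$ acting on spins, and $\Phi u=\check u\Phi$ by (4.2). Replace every gate in this way, sorting the gates of each layer into boundedly many new layers. This shows that $\Phi\omega$ and $\Phi\omega'$ are spin-equivalent. Now apply (a) to both.

It remains to see that $\check u$ is Clifford when $u$ is. Conjugation by a Pauli operator $Q$ multiplies each generator of the image algebra by a sign. The same signs are produced on the original generators by some monomial $Q'$ in Majorana and Pauli operators, possibly odd. Then $\check uQ\check u^{-1}Q^{-1}$ is the image of the even monomial $uQ'u^{-1}Q'^{-1}$, so it is a Pauli operator. All other operations used above are Clifford. On $\mathbb Z^d$ all colourings and trees can be chosen periodically. ∎

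## 5 Γ model

### 5.1 The model and its spectator

Let the graph be finite, with even degrees. At each vertex take anticommuting Hermitian involutions $\Gamma(v,e)$, one for each $e\ni v$, acting irreducibly. Let $\Gamma_*(v)$ be a Hermitian involution proportional to their product. Operators at distinct vertices commute, and the total space $\mathcal H$ has dimension $2^{|E|}$. The bosonization is

$$\hat\gamma(v)=\Gamma_*(v),\qquad \hat{\mathfrak s}(e)=S(e)=-i\Gamma(e_-,e)\Gamma(e_+,e).$$

For an Eulerian loop $\ell$ there is an operator identity [1]

$$S(\ell)=(-1)^\alpha\prod_v\Gamma_*(v),\tag{5.1}$$

and the subspace on which all loop operators equal one is $\mathcal F_\alpha$. Below, "standard" refers to the same $\alpha$.

The spectator is easily identified, in the spirit of Kitaev's representation of spins [21]. The operators $\mu(v,e)=X(v)\Gamma(v,e)$, $X(v)\Gamma_*(v)$ and $Y(v)$ are anticommuting Majorana operators which generate $\mathcal A\otimes\mathrm{End}(\mathcal H)$. Conditions (3.2) become

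$$-i\mu(e_-,e)\mu(e_+,e)=1,\qquad i\,X(v)\Gamma_*(v)\,Y(v)=1 .$$

Apart from on-site factors, the spectator thus has one dimer on each edge. Its cycle is $\zeta=\sum_e e$.

Let $\rho$ be the least integer such that $\zeta$ is a sum of cycles of diameter at most $\rho$. Split these cycles into simple loops $\ell_1,\dots,\ell_k$ and choose a base vertex $b_i$ on each.

**Theorem 2.** *(a) There is a unitary $\mathcal U:\mathcal H\to(\mathbb C^2)^{\otimes E}$ of spread at most $2\rho+1$ such that*

$$\mathcal US(e)\mathcal U^{-1}=S_0(e),\qquad \mathcal U\Gamma_*(v)\mathcal U^{-1}=(-1)^{\alpha(v,v_0)}\,W(\delta v)\prod_{i:\,b_i=v}S_0(\ell_i).$$

*In particular it carries the Γ bosonization to the standard one.*

*(b) Every unitary which carries the Γ bosonization to the standard one, with arbitrary ancilla states on both sides, has spread at least $\rho/2-3$.*

*(c) The two bosonizations are spin-equivalent, with depth and gate diameters bounded in terms of $\rho$ and $\Delta$.*

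Part (c) follows from Lemma 3.1 and Theorem 1. The next two subsections prove (a) and (b).

### 5.2 Local electric operators

We will construct commuting Hermitian involutions $\widetilde W(e)$ on $\mathcal H$ with three properties:

- $\widetilde W(e)$ is supported within $2\rho$ of either end of $e$.
- It anticommutes with $S(e)$ and commutes with all other $S(e')$.
- At every vertex,

$$\widetilde W(\delta v)=\pm\,\Gamma_*(v)\prod_{i:\,b_i=v}S(\ell_i).\tag{5.2}$$

This will prove (a). Indeed, $S(e),\widetilde W(e)$ then obey the same relations as $S_0(e),W(e)$, and these relations present the matrix algebra of size $2^{|E|}$. This gives $\mathcal U$. Up to sign, $\sigma_1(e)$ is $S_0(e)$ times some $W(e')$ with $e'$ meeting $e$, which bounds the spread. Changing signs of the $\widetilde W(e)$ removes the sign in (5.2) at every $v\ne v_0$. Taking the product over all vertices on the constrained subspace shows that the remaining sign is $(-1)^\alpha$.

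Suppose first that the loops are edge-disjoint. We adapt to each of them the construction made in [1] for an Eulerian loop. Write one loop as $(e_1,\dots,e_n)$, put $e_0=e_n$, and let $v_j$ be the vertex between $e_{j-1}$ and $e_j$, with $v_1$ the base. Define

$$w_j=i\Gamma(v_j,e_{j-1})\Gamma(v_j,e_j),\qquad f=i\Gamma_*(v_1)\Gamma(v_1,e_1).$$

Among the kinetic operators, $w_j$ anticommutes exactly with $S(e_{j-1})$ and $S(e_j)$, and $f$ exactly with $S(e_1)$. The operators $w_j$ of all loops commute with each other and with all loop operators $S(\ell_i)$. The operator $f$ commutes with all $w_j$ except $w_1$ of its own loop.

The operators $f_i$ of distinct loops anticommute if the bases coincide, and commute otherwise. Since $f_i$ anticommutes with $S(\ell_m)$ exactly for $m=i$, the corrected operators

$$f_i'=f_i\prod_{m<i,\ b_m=b_i}S(\ell_m)$$

all commute. Put $\widetilde W(e_j)=f'w_2\cdots w_j$. These operators have the first two properties. Moreover

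$$\widetilde W(e_{j-1})\widetilde W(e_j)=w_j\quad(j\ge2),\qquad \widetilde W(e_n)\widetilde W(e_1)=w_2\cdots w_n=\pm w_1S(\ell).$$

The product of all $w$ operators at $v$ is $\pm\Gamma_*(v)$, so (5.2) follows.

In general an edge $e$ lies on an odd number $m_e$ of loops. Replace it by $m_e$ parallel copies $e'$, one for each loop. The loops become edge-disjoint, and distances do not change. Use primes for the Γ model on the new graph.

Let $\mathcal D$ be the subspace on which $S'(e')=S'(e'')$ for all copies $e',e''$ of the same edge. These are $\sum_e(m_e-1)$ commuting constraints. They are independent because the $\widetilde W'(e')$ flip the kinetic operators separately. Hence $\dim\mathcal D=2^{|E|}$.

The products $\Gamma(v,e)\propto\prod_{e'}\Gamma'(v,e')$ preserve $\mathcal D$. As $m_e$ is odd, with suitable phases they satisfy the relations of the original model. Thus they identify $\mathcal D$ with $\mathcal H$, and on this space $\Gamma_*(v)=\pm\Gamma_*'(v)$ and $S(e)=\pm S'(e')$.

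The operators $\widetilde W(e)=\prod_{e'}\widetilde W'(e')$ also preserve $\mathcal D$, and they inherit the required relations. Each commutes with $\Gamma(u,\cdot)$ for every vertex $u$ outside its original support, so the support bound is inherited as well. This proves (a).

### 5.3 Lower bound

Let a unitary of spread $R$ carry the Γ bosonization to the standard one, and suppose that $\rho>2R+6$. By linear algebra there is a cochain $A$ which vanishes on all cycles of diameter at most $2R+6$ and has $(A,\zeta)=1$.

Let $\mathcal C$ be the standard constrained space, tensored with the ancilla state. For a generator $g$, let $\hat g$ be its standard representative and $\tilde g$ the image of its Γ representative. The operator $O=\hat g^{-1}\tilde g$ is the identity on $\mathcal C$, and it is supported in a ball of radius $R+2$.

The edges stored in this ball lie in the subgraph spanned by the concentric ball of radius $R+3$. There $A$ vanishes on all cycles, so it equals some $\delta\theta$. Consequently $W(A+\delta\theta)$ commutes with $O$, while $W(\delta\theta)$ preserves $\mathcal C$. For $\psi\in\mathcal C$ we obtain

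$$O\,W(A)\psi=W(A+\delta\theta)\,O\,W(\delta\theta)\psi=W(A)\psi .$$

Thus $\tilde g=\hat g$ on $W(A)\mathcal C$, a subspace invariant under all $\hat g$. Identity (5.1) then gives $S_0(\ell)=1$ on this subspace for an Eulerian loop $\ell$. But its value there is $(-1)^{(A,\zeta)}=-1$. This contradiction proves (b).

### 5.4 Example: toroidal geometries

On an $L_1\times\dots\times L_d$ torus, $\zeta$ winds $\prod_{j\ne i}L_j$ times in direction $i$. If at least two sides are even, $\zeta$ is a sum of plaquettes. Then $\rho\le2$, and spread $5$ suffices for all operators.

Otherwise the winding is odd in some direction $i$. One cycle in any decomposition of $\zeta$ must wind in that direction, so $\rho\ge\lfloor L_i/2\rfloor$. The sufficient condition on $\zeta$ found in [1] for local Gauss' operators is therefore both necessary and sufficient for a local equivalence with the ordinary gauge theory.

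## 6 Uniqueness of exact bosonizations

### 6.1 Exactness

From now on the graph is $\mathbb Z^d$. One can always place a toric code next to a bosonization, so uniqueness requires a hypothesis excluding this. Call $\omega$ *exact* if there are commuting even Hermitian involutions $K_j$ and homogeneous unitaries $F_j$, with each pair supported in a set of uniformly bounded diameter, such that:

1. $K_j\omega=\omega$ for all $j$.
2. $F_j$ anticommutes with $K_j$ and commutes with all other $K_i$.
3. Every local operator commuting with all $K_j$ is a polynomial in them.

For an *exact Pauli* bosonization we require $K_j$ and $F_j$ to be monomials in Majorana and Pauli operators. The standard and Γ bosonizations are examples, by (3.3) and section 5.1.

Monomials modulo phases form a $\mathbb Z_2$-vector space $M$ with a nonsingular symmetric form $b$. Each Majorana operator contributes a unit vector and each qubit a hyperbolic plane. The parity of $x$ is $b(x,x)$, and $b(x,y)$ is the exponent of the graded commutator. Let $k_j,f_j$ be the vectors of $K_j,F_j$, and let $L$ be the span of the $k_j$. Condition 3 gives $L^\perp=L$. By condition 2, $x\mapsto\sum_jb(x,f_j)k_j$ is a projection onto $L$ of finite range.

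Exactness is automatic for periodic mappings with the property proved for the Γ model in [1]. Consider a periodic Pauli mapping, given by operators $\hat g$ and local stabilizers. Suppose that on every large torus made of unit cells, the stabilizers and loop constraints leave exactly one copy of $\mathcal F_0$ or $\mathcal F_1$. We claim that the mapping is exact. The argument parallels that of [11] for qubits.

Write $M=\mathcal R^n$ with $\mathcal R=\mathbb Z_2[x_1^{\pm1},\dots,x_d^{\pm1}]$. Let the columns of a matrix $\sigma$ represent the stabilizers and the operators $g\otimes\hat g$, and let $L$ be their span. By isotropy the generic rank of $\sigma$ is at most $n/2$, and so is its rank at every point $z$ over $\overline{\mathbb Z}_2$.

On a torus of odd side $N$ the joint eigenvector is unique. Counting independent generators gives $\sum_{z_i^N=1}\operatorname{rank}\sigma(z)=N^dn/2$. Every $z$ occurs for arbitrarily large odd $N$, so the rank is always $n/2$. The cokernel of $\sigma$ is therefore projective, and $L$ is a direct summand with $L^\perp=L$. It is free by Swan's theorem [23]. A basis and a dual family give $K_j$ and $F_j$.

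### 6.2 Pauli bosonizations

**Theorem 3.** *Up to spin-equivalence by Clifford circuits, the exact Pauli bosonizations of $\mathbb Z^d$ form*

- *one class, if $d=3$ or $d$ is even;*
- *two classes, if $d=1$ or $d\ge5$ is odd.*

*If two equivalent bosonizations are periodic, the ancillas and the circuit can be chosen periodic.*

*Proof.* By Theorem 1 it suffices to classify exact stabilizer states up to fermionic Clifford circuits. Such a state gives a pair $(M,L)$ as above. Appendix A defines the group $\mathfrak U_d^{s}$ of these pairs modulo local isometries and product states. By Lemma A.1 every class comes from an exact state.

Conversely, we must check that the class determines the state up to equivalence. An isometry of a finite block lifts to a graded automorphism of its algebra, implemented by a homogeneous unitary. If this unitary is odd, multiplying it by a Majorana operator makes it even and changes only signs. Hence circuits of isometries lift to Clifford circuits.

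Two states with the same $L$ differ by the signs of some $K_j$. Apply the corresponding $F_j$, multiplying each odd one by a Majorana operator of a new ancilla. This corrects the signs and leaves the ancillas in an occupation state, which is emptied as in section 3.3. In the periodic case one first doubles the period, so that each cell contains an even number of particles.

The classes are thus in bijection with $\mathfrak U_d^{s}$. Appendix B shows that this group is $\mathbb Z_2$ for $d=1$ and odd $d\ge5$, and zero otherwise. It also shows that the same invariant classifies periodic pairs under periodic circuits. ∎

For $d=1$ the second class is the Jordan–Wigner map, whose spectator is the Kitaev chain.

For odd $d\ge5$ the second class needs no additional constraints. By appendix B it is represented by $hL_0$, where $h$ is a periodic Clifford automorphism of qubits and $L_0$ is a product state. Dilate the lattice so that $h$ acts on a subset of the edge qubits. Its class remains nonzero, since grouping sites undoes the dilation. By Lemma A.2, applying $h$ to the standard bosonization gives an inequivalent one, with the same qubits and only loop constraints.

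In $d=3$ there is also a nontrivial qubit automorphism [11, 12]. It produces no new bosonization, because its state is trivial in the presence of Majorana modes.

### 6.3 General bosonizations in two dimensions

We use the following result of Kwan, Long and Haah [14], in the form quoted in [15, Theorem 1.2]. Suppose that each site of $\mathbb Z^2$ carries a finite-dimensional central simple graded algebra containing a Majorana operator. Then every graded automorphism of finite spread is a circuit of local automorphisms followed by a *primitive shift*. Such a shift decomposes each site into Majorana algebras and ungraded matrix algebras, and moves each factor a bounded distance. When the site algebras are full matrix algebras containing odd unitaries, circuits of local automorphisms are circuits of even gates [15, Lemma 2.3 and Remark 2.4].

**Theorem 4.** *Every exact bosonization of $\mathbb Z^2$, Pauli or not, is spin-equivalent to the standard one.*

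*Proof.* We first normalize the $F_j$, as in [11]. Decompose a local operator into eigenoperators of conjugation by the $K_j$. Conditions 2 and 3 then show that the $K_j,F_j$ generate the algebra. Order the indices. The vectors $|z\rangle=\prod_jF_j^{z_j}\omega$, with $z$ finitely supported, form an orthonormal basis.

The square of $F_j$ and its graded group commutators with the $F_i$ are polynomials in the $K$ operators. They commute with distant $F$ operators, so they involve only $K$ operators near $j$. It follows that $F_j|z\rangle$ is $|z+j\rangle$ times the fermionic ordering sign and a phase depending only on $z$ near $j$. Remove this phase by multiplying $F_j$ by a function of nearby $K$ operators. The pairs $K_j,F_j$ then generate independent qubits or modes. Thus $\omega$ is the image of the vacuum under an isomorphism $\mathcal N\to\mathcal M$ of finite spread, where $\mathcal N$ is a product algebra and $\mathcal M=\mathcal A\otimes\mathcal B$.

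Let $\Sigma$ contain a copy of each site of $\mathcal N$ and of $\mathcal M$ at every point of the horizontal ray leading from that site away from the vertical axis. It is locally finite. Shifting along the rays gives $\mathcal N\otimes\Sigma\cong\Sigma\cong\mathcal M\otimes\Sigma$, and these maps preserve product states. After adding ancillas, $\omega$ is therefore the image of a product state under an automorphism to which the quoted theorem applies.

The conjugate of a circuit by such an automorphism is a circuit, and any two product states are related by on-site automorphisms. Hence $\omega$ is equivalent to the image under a primitive shift of a product state of our choice. Choose it to be a product over the matrix factors and over pairs of Majorana factors. Its image consists of on-site vectors and dimers of bounded length.

Join the ends of each dimer by a bounded path, and let $P$ be a state of new dimers along all these paths. It satisfies the hypothesis of Lemma 3.1, because every cycle in $\mathbb Z^2$ is a possibly infinite sum of plaquettes. Together with $P$, the given dimers form bounded rings, which are elementary. So $\omega$ is equivalent to the vacuum, and Theorem 1 completes the proof. ∎

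## 7 Summary and outlook

Local bosonizations are classified by the phases of their spectator states. This gives a fully local form of the equivalence between the Γ model and gauge theory, with matching bounds on its range. It also gives a complete answer to the uniqueness question for exact Pauli mappings under Clifford circuits.

Two questions remain open. First, we have not decided whether the second class in odd dimensions $d\ge5$ survives non-Clifford circuits. The Clifford automata in dimensions $4m+1$ found in [16] do admit such circuits, so the restriction may matter. Second, for $d\ge3$ we have not classified exact bosonizations which are not Pauli. Theorem 1 reduces this to classifying the states prepared by fermionic cellular automata. As discussed in [15], that problem differs from classifying the automata themselves.

## A Forms and stabilizer states over $\mathbb Z_2$

A *space* on $\mathbb Z^d$ is a $\mathbb Z_2$-vector space $M=\bigoplus_xM_x$ with finite-dimensional $M_x$. Its dual is $M^*=\bigoplus_xM_x^*$. All maps, forms, inverses and splittings are required to have finite range. A *summand* is the image of an idempotent on a space. We use one result from K-theory:

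**(K)** *For every summand $P$ there is a space $F$ such that $P\oplus F$ is isomorphic to a space.*

For $d=0$ this is clear. For $d\ge1$ the Grothendieck group of summands is $K_{-d}(\mathbb Z_2)$ by Pedersen's theorem [22], and negative K-groups of a field vanish.

We consider forms of three types $t$: symmetric ($s$), alternating ($a$) and quadratic ($q$). In type $q$, orthogonality refers to the polar form $b$, and "isotropic" means that $q$ vanishes. A *Lagrangian* is an isotropic summand with $L^\perp=L$. A nonsingular form with a Lagrangian is *metabolic*. An example of every type is $H(K)=K\oplus K^*$, with $q(k,f)=f(k)$.

Let $\mathfrak W_d^t$ be the Witt group of nonsingular forms on summands, modulo metabolic forms. Every element has order at most two, since the diagonal is a Lagrangian of $M\perp M$.

A *system* is an orthogonal sum of on-site metabolic forms. A *state* is a Lagrangian in a system. It is a *product state* if it is a sum of on-site Lagrangians. Gates are now isometries of finite blocks. Let $\mathfrak U_d^t$ be the monoid of states under direct sum, modulo circuits, on-site isometries and addition of product states. Systems of type $s$ are exactly the spaces of monomials of qubits and fermionic modes. Those of type $a$ contain only qubits.

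**Lemma A.1.** *After adding a product state, a nonsingular form with a Lagrangian is isometric to a system with a product state. In types $a$ and $q$ the Lagrangian then has a Lagrangian complement.*

*Proof.* Using (K), add $(H(F),F)$ so that $L$ becomes a space, with basis $l_j$. A splitting of $M\to L^*$ gives dual vectors $f_j$. Order the indices and replace $f_j$ by $f_j+\sum_{i<j}b(f_i,f_j)l_i$. In type $q$ also add $q(f_j)l_j$. The planes $\langle l_j,f_j\rangle$ are now mutually orthogonal. In types $a$ and $q$ the $f_j$ span a Lagrangian. ∎

In particular, a form has Witt class zero exactly when it becomes isometric to a system after adding a system. Also, every state is equivalent to $gL_0$ for some isometry $g$ of systems and product state $L_0$.

**Lemma A.2.** *Let $g:M\to M'$ be an isometry of systems, $L$ a state in $M$ and $L_0$ a product state in $M$. Then $[gL]=[L]+[gL_0]$. Moreover $2[L]=0$, so $\mathfrak U_d^t$ is a group.*

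*Proof.* The exchange of the two copies in $M\perp M$ is a product of on-site gates. Its conjugate by $g\oplus1$ is a product of commuting local gates, hence a circuit. It takes $gL\oplus L_0$ to $gL_0\oplus L$, which proves the formula. In particular, an isometry taking some product state to a product state preserves all classes.

The isometry $g\oplus g$ takes the diagonal to the diagonal, and both are product states. So $[gL_0\oplus gL_0]=[L_0\oplus L_0]=0$. ∎

**Lemma A.3.** *A form or state supported in a half-space $x_d\le n$ or $x_d\ge n$ has class zero.*

*Proof.* Let $T$ be the unit translation into the half-space. For such an object $y$, the sum $\Sigma=\bigoplus_{k\ge0}T^ky$ is locally finite and equals $y\oplus T\Sigma$. Translation preserves classes, by Lemma A.2 in the case of states. Hence $[y]=0$. ∎

**Lemma A.4.** *Let $L$ be a state and $I$ an isotropic summand such that the pairing $L\to I^*$ is split surjective. Then $I\oplus(L\cap I^\perp)$ is a Lagrangian equivalent to $L$. In particular, complementary Lagrangians are equivalent.*

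*Proof.* By (K) we may add $H(F)$, joining $F$ to $I$ and $F^*$ to $L$, so that $I$ becomes a space. Take a basis $x_j$ of $I$ and dual vectors $l_j\in L$. The planes $\langle x_j,l_j\rangle$ are orthogonal to each other and to $L\cap I^\perp$. The exchanges $x_j\leftrightarrow l_j$ are commuting local gates. They take $L=\langle l_j\rangle_j\oplus(L\cap I^\perp)$ to the stated Lagrangian. ∎

## B Dimensional reduction

Let $d\ge1$, and write $M_{\le m}$ for the part of $M$ with $x_d\le m$. Objects supported in a slab of finite thickness are regarded as objects on $\mathbb Z^{d-1}$.

### B.1 From states to forms

**Proposition B.1.** $\mathfrak U_d^t\cong\mathfrak W_{d-1}^t$ *for each type $t$.*

*Proof.* Let $g:N\to M$ be an isometry of systems. For $n-m$ large,

$$g(N_{\le n})=M_{\le m}\perp B,\tag{B.1}$$

where $B$ is a nonsingular summand supported in a slab. Changing $m$ or $n$ changes $B$ by systems, so $\beta(g)=[B]$ is well defined. It is additive under direct sums. Applying a second isometry to (B.1) shows that it is additive under composition.

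If $g$ is a layer, it preserves the union of $N_{\le n}$ with all blocks meeting it. Then $B$ plus a system is isometric to a system, so $\beta(g)=0$.

Suppose that $g$ takes a product state $L_0$ to a product state $L_0'$. Then $g(L_{0,\le n})$ is a Lagrangian of (B.1) containing $L'_{0,\le m}$. It splits off a Lagrangian of $B$, so again $\beta(g)=0$. Thus $[gL_0]\mapsto\beta(g)$ is a well-defined homomorphism.

*Surjectivity.* Given $B$, Lemma A.1 makes $B\perp B\perp S$ isometric to a system, for some system $S$. Put a copy of this system on every hyperplane $x_d=j$. Let $g$ move the first copy of $B$ to the next hyperplane and fix the rest. Then $\beta(g)=[B]$.

*Injectivity.* Suppose $\beta(g)=0$. Adding a system between $m$ and $n$, on which $g$ acts as the identity, we may assume that $B$ is isometric to a system $S$. Since $M=M_{\le m}\perp B\perp g(N_{>n})$, we have $g=g_2g_1$ with intermediate system

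$$M_{\le m}\perp S\perp N_{>n}.$$

Here $g_1$ is the identity on $N_{>n}$ and $g_2$ is the identity on $M_{\le m}$. Each takes a product state to the sum of a product state and a state in a half-space. Lemmas A.2 and A.3 give $[gL_0]=0$. ∎

### B.2 From forms to states

Let $(t,t')$ be $(s,a)$ or $(a,q)$. A *generating form* over a space $K$ is a possibly singular form $\theta$ of type $t$ on a space $K\oplus A$ such that

$$K\oplus A\to A^*,\qquad u\mapsto\theta(u,\cdot)|_A$$

is split surjective. We call $A$ the auxiliary space. Let $Z(\theta)$ be the kernel of this map, and put

$$\Lambda(\theta)=\{(u_K,\theta(u,\cdot)|_K):u\in Z(\theta)\}\subset H(K).$$

The graph of $\theta$ is a Lagrangian of type $t'$ in $H(K\oplus A)$. Lemma A.4 with $I=A$ turns it into $A\oplus\Lambda(\theta)$. Hence $\Lambda(\theta)$ is a Lagrangian of type $t'$, and $Z(\theta)\to\Lambda(\theta)$ is an isomorphism.

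**Lemma B.2.** *Let $\theta_1,\theta_2$ be generating forms over $K$, with auxiliary spaces $A,C$. Then $\theta_1+\theta_2$ is nonsingular on $A\oplus K\oplus C$ if and only if $\Lambda(\theta_1)$ and $\Lambda(\theta_2)$ are complementary.*

*Proof.* Consider the map on $(K\oplus A)\oplus(K\oplus C)$ given by

$$(u,w)\mapsto\big(\theta_1u|_A,\ \ \theta_2w|_C,\ \ u_K+w_K,\ \ \theta_1u|_K+\theta_2w|_K\big).$$

Its third component is split surjective. So the map is invertible exactly when its restriction to $u_K=w_K$ is invertible onto the other components, that is, when $\theta_1+\theta_2$ is nonsingular. Its first two components are also jointly split surjective. So the map is invertible exactly when $Z(\theta_1)\oplus Z(\theta_2)\to H(K)$ is. ∎

**Lemma B.3.** *Every state of type $t'$ and class zero in $H(K)$ equals $\Lambda(\theta)$ for a generating form on the same lattice.*

*Proof.* The state $K\oplus0$ is generated by $\theta=0$. States having a generating form are preserved by three operations.

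- A shear $(k,f)\mapsto(k,f+\sigma k)$, with $\sigma$ a form of type $t$, is realized by adding $\sigma$ to $\theta$.
- An automorphism of $K$ is realized by a change of variables.
- For $K=K_1\oplus K_2$, the exchange of $K_2$ and $K_2^*$ is realized as follows. Move $K_2$ into the auxiliary space, put $K_2^*$ in its place, and add the hyperbolic form pairing $K_2$ with $K_2^*$.

By the Bruhat decomposition, every finite symplectic or split orthogonal matrix has the form $p\,w\,p'$. Here $w$ is such an exchange, and $p,p'$ are products of a shear and an automorphism of $K$. Applying this to all blocks of a layer at once shows that circuits preserve the existence of a generating form.

A state $L$ of class zero therefore has a generating form after adding a product state. By an on-site isometry we may take this product state to be $0\oplus K_2^*\subset H(K_2)$. Moving $K_2$ into the auxiliary space then gives a generating form for $L$. The new surjectivity condition holds because the old Lagrangian contains $0\oplus K_2^*$. ∎

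**Proposition B.4.** $\mathfrak W_d^{s}\cong\mathfrak U_{d-1}^{a}$ *and* $\mathfrak W_d^{a}\cong\mathfrak U_{d-1}^{q}$.

*Proof.* By (K), each Witt class is represented by a form $\phi$ on a space $M$. A *cut* is a decomposition $M=A\oplus K\oplus C$ with $\phi(A,C)=0$. The three parts must be isomorphic to spaces supported in a lower half-space, a slab and an upper half-space, respectively. Any sufficiently thick slab gives a cut.

The restriction $\phi_-$ to $K\oplus A$ is a generating form. A splitting is obtained by applying $\phi^{-1}$ to an element of $A^*$ and dropping the component in $C$. We assign to $\phi$ the class $[\Lambda(\phi_-)]$.

*Independence of the cut.* Compare a cut $(A',K',C')$ with the cut $(A,K,C)$ given by a much thicker slab. Then

$$A'=A\oplus A_1,\qquad C'=C\oplus C_1,\qquad K=A_1\oplus K'\oplus C_1 .$$

Adding systems to $\phi$ inside $A_1$ and $C_1$ changes neither class. By (K) we may thus assume that $A_1,C_1$ are spaces, and by Lemma A.2 we may use this decomposition of $K$.

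Take $I=A_1\oplus C_1^*\subset H(K)$. We claim that $\Lambda(\phi_-)\to I^*=A_1^*\oplus C_1$ is split surjective. Given $(f,c)$, extend $f$ by zero on $A$ and use the splitting for the primed cut to find $u'\in K'\oplus A'$ with $\phi(u',\cdot)|_{A'}=f$. Since $\phi(c,A')=0$, the vector $u'+c$ is the required preimage.

The part of $\Lambda(\phi_-)$ orthogonal to $I$ comes from vectors $u\in K'\oplus A'$ with $\phi(u,A')=0$. Lemma A.4 therefore identifies the class with that of $I\oplus\Lambda(\phi_-')$, where $I$ is a product state. This proves independence of the cut, and hence invariance under isometries. The assignment is additive and vanishes on systems, so it descends to the Witt group.

*Surjectivity.* Let $L\subset H(K)$ be a state. By Lemma A.1 we may assume that it has a Lagrangian complement $L'$. Lemmas A.2 and A.4 give $[L'\oplus L]=0$. So $L'\oplus L$ is generated by a form $\theta$ over $K\oplus K$, with some auxiliary space $A$.

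Put copies $K^{(j)},A^{(j)}$ on the hyperplane $x_d=j$. Let $\theta_j$ be the copy of $\theta$ on $K^{(j)}\oplus K^{(j+1)}\oplus A^{(j)}$, and put $\phi=\sum_j\theta_j$. The sums over even and over odd $j$ are generating forms over $\bigoplus_jK^{(j)}$. On each hyperplane one generates $L$ and the other $L'$. By Lemma B.2, $\phi$ is nonsingular.

Cut at $K^{(0)}$. The equations for $A^{(-1)}$ show that $\Lambda(\sum_{j<0}\theta_j)\subset L$. Both are Lagrangians, so they are equal. The restriction $\phi_-$ differs from this sum by a form on $K^{(0)}$, which shears the Lagrangian. A shear fixes the product state $0\oplus K^*$, so the class of $\phi$ maps to $[L]$.

*Injectivity.* Write $\phi=\phi_-+\phi_+$, with $\phi_+$ a form on $K\oplus C$ vanishing on $K\times K$. Both terms are generating forms, and their Lagrangians are complementary by Lemma B.2. Suppose that $[\Lambda(\phi_-)]=0$. Then $[\Lambda(\phi_+)]=0$ as well. Lemma B.3 gives a form $\theta_+$, supported in a slab, which generates $\Lambda(\phi_+)$.

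By Lemma B.2 the form $\psi=\phi_-+\theta_+$ is nonsingular. It is supported in a lower half-space and agrees with $\phi$ on $A$. Inside $\phi\perp\psi$ consider

$$I=\{(a,a):a\in A\},\qquad I'=\{(\phi^{-1}f,0):f\in A^*\}.$$

The summand $I$ is isotropic and is perfectly paired with $I'$, so $I\oplus I'$ is metabolic. It contains every basis vector sufficiently far below the cut. Its orthogonal complement is therefore supported in an upper half-space. Lemma A.3 gives $[\phi]+[\psi]=0$ and $[\psi]=0$. ∎

### B.3 The groups

In dimension zero every state is a product state, so $\mathfrak U_0^t=0$. The classical Witt groups are $\mathfrak W_0^s=\mathbb Z_2$, $\mathfrak W_0^a=0$ and $\mathfrak W_0^q=\mathbb Z_2$. The nonzero ones are detected by the dimension modulo two and the Arf invariant.

For $n\ge1$ the forgetful map $\mathfrak W_n^q\to\mathfrak W_n^a$ is an isomorphism. It is surjective because an alternating form on a space has the quadratic refinement vanishing on basis vectors. If a polar form has class zero, it is stably isometric to a system. The quadratic form is then a sum of on-site forms, hence a sum of two forms in half-spaces. It has class zero by Lemma A.3.

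Propositions B.1 and B.4 now give

$$\mathfrak W_1^a=0,\qquad \mathfrak W_n^a\cong\mathfrak W_{n-2}^q\quad(n\ge2).$$

Thus $\mathfrak W_n^a=\mathbb Z_2$ for even $n\ge2$, and it vanishes otherwise. Finally,

$$\mathfrak U_1^s\cong\mathfrak W_0^s=\mathbb Z_2,\qquad \mathfrak U_2^s\cong\mathfrak U_0^a=0,\qquad
\mathfrak U_d^s\cong\mathfrak W_{d-1}^s\cong\mathfrak U_{d-2}^a\cong\mathfrak W_{d-3}^a\quad(d\ge3).$$

Therefore $\mathfrak U_d^s=\mathbb Z_2$ for $d=1$ and odd $d\ge5$, and it vanishes in all other dimensions.

The same steps give $\mathfrak U_d^a\cong\mathfrak W_{d-3}^q$ for $d\ge3$, which agrees with Haah's table for qubits [12]. All the isomorphisms commute with the forgetful maps. Hence $\mathfrak U_d^a\to\mathfrak U_d^s$ is an isomorphism for $d\ge4$. The surjectivity construction in Proposition B.1 then provides the qubit automorphism used in section 6.2.

### B.4 Periodic case

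Now let all data be invariant under a subgroup of finite index, which may be reduced at any step. Objects attached to a cut need only be periodic along it. Orders and colourings are chosen periodically. Summands are finitely generated projective modules over a Laurent polynomial ring. They are free by Swan's theorem [23], which replaces (K).

Lemma A.3 has the following replacement. Let $y$ be supported in a slab and let $T$ translate in direction $d$. Then the *stack* $\bigoplus_{k\in\mathbb Z}T^{kp}y$ has class zero. Indeed, after doubling the period it is the sum of an object and its translate, and all classes have order at most two. Lemma A.3 was used in three places.

In Proposition B.1, repeat the cut with a large period $p$, obtaining translates $B_k$ of $B$. Let $C_k$ be the orthogonal complement of $B_k$ in the slab of $M$ between consecutive cuts. If $[B]=0$, both become systems after adding systems. The map $g$ takes successive slabs of $N$ onto $C_k\perp B_{k+1}$. It therefore factors through the sum of all $B_k\perp C_k$ as a product of two stacks of isometries, and $[gL_0]=0$.

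In Proposition B.4, also choose a form $\theta_-$ in a slab generating $\Lambda(\phi_-)$. Replace the part of $\phi$ above $T^pK$ by $T^p\theta_+$, and then the part below $K$ by $\theta_-$. Two applications of Lemma B.2 give a nonsingular form $\psi$ in a slab, agreeing with $\phi$ between the cuts.

Add the stack of $\psi$ to $\phi$, and define $I,I'$ as before using all the regions between cuts. The projection onto $(I\oplus I')^\perp$ is built from $\phi$, $\psi$ and $\phi^{-1}$, so its range is bounded independently of $p$. It annihilates basis vectors far from the cuts. For large $p$ its image is therefore a stack, and $[\phi]=0$.

In section B.3, a periodic sum of on-site forms is itself a stack.

The periodic groups are thus computed by the same chain of isomorphisms, ending in the same groups in dimension zero. Forgetting periodicity is an isomorphism, which completes the proof of Theorem 3.
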